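\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\con}{con}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Optimal correlation terms in the distribution of coherence of formation and assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bu, Li, Fei and Wu bounded the coherence of formation and of assistance of a bipartite state by local coherences plus an entanglement term. We determine the best possible basis-independent terms in such bounds, for every mixed state. For any number of parties, the total coherence of formation exceeds the sum of the local ones by at least the convex roof of the Wehrl entropy excess, a faithful entanglement monotone. The total coherence of assistance exceeds the sum of the local ones by at most the concave roof of the same function. Both bounds are approached, for each state, by embedding the subsystems in larger spaces. For two parties, the entanglement of assistance is thereby replaced by a smaller term that stays below $0.61$ bit in all dimensions. When one local coherence is measured by relative entropy, we replace the entanglement of formation by an optimal term that also dominates the quantum discord and can be larger by an unbounded amount. Finally, we give a sharp bound for a qubit subsystem. It shows that the sum of the two local coherences of formation and the entanglement of formation can exceed the total coherence of formation.
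\end{abstract}

\maketitle

\section{Introduction}

Superposition with respect to a fixed basis is a resource, and the resource theory of coherence assigns operational values to it \cite{Baumgratz,Review}. The relative entropy of coherence $C_r$ is the rate at which maximally coherent qubits can be distilled from a state, and the coherence of formation $C_f$ is the rate needed to prepare the state \cite{WinterYang}. The coherence of assistance $C_a$ is the largest average coherence that a party holding a purification can induce by a measurement \cite{Chitambar}.

In a composite system, part of the coherence is visible in the marginals and part is stored in correlations. Using incoherent-quantum (IQ) coherence measures, Bu, Li, Fei and Wu \cite[Theorems 6 and 10]{Bu} proved that
\begin{align}
C_f(\rho_{AB})&\geq C_r(\rho_A)+C_f(\rho_B)+E_f(\rho_{AB}),\label{eq:oldf}\\
C_a(\rho_{AB})&\leq C_a(\rho_A)+C_a(\rho_B)+E_a(\rho_{AB}),\label{eq:olda}
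\end{align}
where $E_f$ and $E_a$ are the entanglement of formation and of assistance. Their abstract states \eqref{eq:oldf} in a stronger, symmetric form, with $C_f(\rho_A)$ in place of $C_r(\rho_A)$. Liu, Ding and Tong \cite{Liu} later proved the symmetric inequality without an entanglement term,
\begin{equation}\label{eq:super}
C_f(\rho_{AB})\geq C_f(\rho_A)+C_f(\rho_B),
\end{equation}
and multipartite versions of it were studied by Ren and Chen \cite{Ren}. These works leave open which correlation terms are the best possible, and whether one can be added to \eqref{eq:super} at all.

Here we find the optimal basis-independent term in each of \eqref{eq:oldf}--\eqref{eq:super}, state by state. For a state $\rho$ of $n$ parties with marginals $\rho_k$, Theorem~\ref{thm:main} gives
\begin{align*}
C_f(\rho)&\geq \textstyle\sum_k C_f(\rho_k)+W_f(\rho),\\
C_a(\rho)&\leq \textstyle\sum_k C_a(\rho_k)+W_a(\rho),
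\end{align*}
where $W_f$ and $W_a$ are the convex and concave roofs of the Wehrl entropy excess. The first inequality is strictly stronger than \eqref{eq:super} for every entangled state. The second is strictly stronger than \eqref{eq:olda} whenever $E_a>0$. Theorem~\ref{thm:K} gives the optimal replacement for $E_f$ in \eqref{eq:oldf} and identifies the states for which it is strictly larger. Proposition~\ref{prop:qubit} treats a qubit subsystem and disproves the symmetric form of \eqref{eq:oldf}.

Several ingredients come from earlier work. The subentropy and the Scrooge ensemble are due to Jozsa, Robb and Wootters \cite{JRW}, and Cheng and Hall \cite{ChengHall} connected the subentropy to coherence averaged over bases. Following Sugita \cite{Sugita}, Mintert and \.Zyczkowski \cite{Mintert} proposed the Wehrl entropy excess as a measure of pure-state entanglement and showed that for two parties it equals the subentropy; see Ref.~\cite{Xu} for many qubits. Entanglement measures have also been built from the difference between global and local coherence \cite{Tan1,Tan2}, by a different optimization, over symmetric extensions in the eigenbases of their marginals. Our main new step is an exact identity, Lemma~\ref{lem:identity}, that splits the coherence of a multipartite ensemble into a Wehrl term and local terms.

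\section{Preliminaries}

All spaces are finite dimensional and $\log=\log_2$. We put $\eta(t)=-t\log t$ and $h(t)=\eta(t)+\eta(1-t)$. A unit vector and its projector are denoted by the same letter. Each subsystem has a reference basis $\{\ket{x}\}$, composite systems carry the product basis, and $\Delta$ is the dephasing map.

\noindent
{\it\textbf{Roofs and coherence measures}.}---Let $F$ be a continuous function on pure states. Its convex (concave) roof at $\rho$ is the minimum (maximum) of $\sum_zp_zF(\psi_z)$ over decompositions $\rho=\sum_zp_z\psi_z$. The convex hull of the graph of $F$ is compact. Hence both roofs are attained, with a number of terms bounded in terms of the dimension, and $\int F\,d\mu$ lies between them for every probability measure $\mu$ on pure states with mean $\rho$.

We write $C_r(\rho)=S(\Delta(\rho))-S(\rho)$, and $C(\psi)=S(\Delta(\psi))$ for pure states. The convex and concave roofs of $C$ are $C_f$ and $C_a$. For bipartite states, the roofs of $S(\psi_A)$ are $E_f$ and $E_a$, and those of $S(\Delta(\psi_A))$ are the IQ measures $C^{A|B}_f$ and $C^{A|B}_a$ of Ref.~\cite{Bu}.

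\noindent
{\it\textbf{Basis-independent terms}.}---A local isometry is a map $V=V_1\ot\cdots\ot V_n$ with isometries $V_k:\cH_k\to\complex^{N_k}$. We write $\rho^V=V\rho V^\dag$ and measure its coherence in the standard bases of the spaces $\complex^{N_k}$. A function $E$ of states is \emph{basis independent} if $E(\rho^V)=E(\rho)$ for all such $V$. Both $E_f$ and $E_a$ have this property. We call a term in an inequality \emph{optimal} if no basis-independent function for which the inequality is always valid gives a better bound at any state.

\noindent
{\it\textbf{Subentropy and Wehrl entropy excess}.}---Let $g$ be a standard complex Gaussian vector, so that $\E\proj{g}=\mathbb{I}$. For a unit vector $\phi$, the variable $\xi=|\braket{g|\phi}|^2$ is exponential with mean $1$, and
\begin{equation*}
\kappa:=\E[\xi\log\xi]=(1-\gamma)\log e<0.61,
\end{equation*}
where $\gamma$ is Euler's constant. Since $\eta(st)=s\eta(t)+t\eta(s)$, a nonzero vector $v$ with $t=\|v\|^2$ satisfies
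\begin{align}
\E\,\eta(|\braket{g|v}|^2)&=\eta(t)-\kappa t,\label{eq:gauss}\\
\textstyle\sum_x\eta(|\braket{x|v}|^2)&=\eta(t)+t\,C(v/\sqrt t).\label{eq:basis}
\end{align}

The subentropy of a state $\sigma$ and the Wehrl entropy excess of an $n$-partite pure state $\psi$ are
\begin{align}
Q(\sigma)&=\kappa+\E\,\eta(\braket{g|\sigma|g}),\label{eq:Q}\\
W(\psi)&=n\kappa+\E\,\eta(|\braket{g_1\cdots g_n|\psi}|^2),\label{eq:W}
\end{align}
where the $g_k\in\cH_k$ are independent standard Gaussian vectors. Integrating out their lengths gives the usual definitions by Haar integrals \cite{JRW,Mintert}. The function $Q$ is concave, and \cite{JRW}
\begin{equation}\label{eq:Qmax}
Q(\mathbb{I}/d)=\log d-\log e\sum_{j=2}^d\frac1j\ \xrightarrow{\,d\to\infty\,}\ \kappa .
\end{equation}

The function $W$ is continuous and vanishes on product states. It is basis independent, because $V_k^\dag$ maps a standard Gaussian vector to a standard Gaussian vector. Let $\bar k$ denote all parties other than $k$, and let $g_{\bar k}$ be the product of their Gaussian vectors. Applying \eqref{eq:gauss} to $g_k$ gives
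\begin{equation}\label{eq:Wmarg}
W(\psi)=(n-1)\kappa+\E\,\eta(\braket{g_{\bar k}|\psi_{\bar k}|g_{\bar k}}).
\end{equation}
The argument of $\eta$ has mean $1$, so $W\leq(n-1)\kappa$ by Jensen's inequality. For $n=2$ we have $W(\psi)=Q(\psi_A)=Q(\psi_B)$. We write $W_f$ and $W_a$ for the convex and concave roofs of $W$, and call them $Q_f$ and $Q_a$ when $n=2$. They are basis independent, since the decompositions of $\rho^V$ are the images of those of $\rho$.

\section{Distribution of coherence of formation and assistance}

The following identity is proved by replacing the reference bases with Gaussian vectors, one party at a time.

\begin{lem}\label{lem:identity}
Let $\rho=\sum_zp_z\psi_z$ be a pure-state decomposition of an $n$-partite state. For each $k$ there is a probability measure $\mu_k$ on the pure states of party $k$, with mean $\rho_k$, such that
\begin{equation}\label{eq:identity}
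\sum_zp_zC(\psi_z)=\sum_zp_zW(\psi_z)+\sum_{k=1}^n\int C\,d\mu_k .
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat one pure state $\psi$, since the measures obtained for the $\psi_z$ can be mixed with weights $p_z$. For $0\leq k\leq n$ define
\begin{equation*}
F_k=k\kappa+\E\sum_{x}\eta\big(|\braket{g_1\cdots g_k\,x_{k+1}\cdots x_n|\psi}|^2\big),
\end{equation*}
where $x=(x_{k+1},\dots,x_n)$ runs over the reference bases. Then $F_0=C(\psi)$ and $F_n=W(\psi)$.

Fix $k\geq1$ and consider the vector
\begin{equation*}
v=\big(\bra{g_1\cdots g_{k-1}}\ot\mathbb{I}_k\ot\bra{x_{k+1}\cdots x_n}\big)\ket{\psi}\in\cH_k ,
\end{equation*}
with $t=\|v\|^2$. Because $\E\proj{g_j}=\mathbb{I}$ and $\sum_{x_j}\proj{x_j}=\mathbb{I}$, we have $\E\sum_x\proj{v}=\psi_k$. In particular $\E\sum_xt=1$. Thus the formula
\begin{equation*}
\int G\,d\mu_k:=\E\sum_xt\,G(v/\sqrt t),
\end{equation*}
with the terms $t=0$ omitted, defines a probability measure with mean $\psi_k$.

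Now apply \eqref{eq:basis} to the sum over $x_k$ in $F_{k-1}$, and \eqref{eq:gauss} to the average over $g_k$ in $F_k$. This gives
\begin{align*}
F_{k-1}&=(k-1)\kappa+\E\sum_x\eta(t)+\int C\,d\mu_k,\\
F_k&=k\kappa+\E\sum_x\eta(t)-\kappa .
\end{align*}
Hence $F_{k-1}-F_k=\int C\,d\mu_k$, and summing over $k$ proves \eqref{eq:identity}.
\end{proof}

Let $n=2$ and $\sigma=\psi_2$. Equation \eqref{eq:gauss} gives $F_1=S(\Delta(\sigma))$, so the last step reads
\begin{equation}\label{eq:scrooge}
S(\Delta(\sigma))=Q(\sigma)+\int C\,d\mu_2 .
\end{equation}
Here $\mu_2$ is the Scrooge ensemble of $\sigma$, and \eqref{eq:scrooge} is its known property that every basis measurement extracts the information $Q(\sigma)$ \cite{JRW}. If $\sigma$ is mixed and we work in its eigenbasis, then $v$ almost surely has at least two nonzero components. Therefore $Q(\sigma)<S(\sigma)$ for every mixed $\sigma$.

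To prove optimality, we make the local integrals in \eqref{eq:identity} insensitive to the measures $\mu_k$. Call a subspace \emph{$\epsilon$-flat} if $C$ varies by at most $\epsilon$ on its unit vectors. A state $\sigma$ supported on such a subspace satisfies $C_a(\sigma)-C_f(\sigma)\leq\epsilon$.

\begin{lem}\label{lem:flat}
Let $\epsilon>0$ and $N\geq\max\{d,2\}$. The range of a Haar-random isometry $\complex^d\to\complex^N$ fails to be $\epsilon$-flat with probability at most
\begin{equation*}
2\Big(1+\frac{80\log N}{\epsilon}\Big)^{2d}\exp\Big(-\frac{cN\epsilon^2}{\log^2N}\Big),
\end{equation*}
where $c>0$ is an absolute constant. In particular, $\epsilon$-flat subspaces of every dimension exist.
\end{lem}

This is a standard concentration argument, as in Refs.~\cite{HLW,ASW}, and Appendix~\ref{app:flat} gives the proof. The two lemmas together determine the extreme values of
\begin{align*}
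D_f(\rho)&:=C_f(\rho)-\textstyle\sum_kC_f(\rho_k),\\
D_a(\rho)&:=C_a(\rho)-\textstyle\sum_kC_a(\rho_k).
\end{align*}

\begin{thm}\label{thm:main}
Every $n$-partite state $\rho$ satisfies
\begin{align}
C_f(\rho)&\geq\sum_{k=1}^nC_f(\rho_k)+W_f(\rho),\label{eq:mainf}\\
C_a(\rho)&\leq\sum_{k=1}^nC_a(\rho_k)+W_a(\rho).\label{eq:maina}
\end{align}
Both terms are optimal. More precisely, with $V$ ranging over local isometries,
\begin{equation}\label{eq:opt}
\inf_VD_f(\rho^V)=W_f(\rho),\qquad \sup_VD_a(\rho^V)=W_a(\rho).
\end{equation}
\end{thm}

\begin{proof}
Put $a=\sum_kC_f(\rho_k)$ and $b=\sum_kC_a(\rho_k)$. By Lemma~\ref{lem:identity}, every decomposition of $\rho$ obeys
\begin{equation*}
a+\sum_zp_zW(\psi_z)\leq\sum_zp_zC(\psi_z)\leq b+\sum_zp_zW(\psi_z).
\end{equation*}
Taking minima, and then maxima, over decompositions shows that $C_f(\rho)-W_f(\rho)$ and $C_a(\rho)-W_a(\rho)$ both lie in $[a,b]$. Equivalently,
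\begin{align*}
W_f(\rho)&\leq D_f(\rho)\leq W_f(\rho)+(b-a),\\
W_a(\rho)&\geq D_a(\rho)\geq W_a(\rho)-(b-a).
\end{align*}
This proves \eqref{eq:mainf} and \eqref{eq:maina}.

Apply the same bounds to $\rho^V$. The values of $W_f$ and $W_a$ do not depend on $V$. By Lemma~\ref{lem:flat} we can choose each $V_k$ with $\epsilon$-flat range, and then $b-a\leq n\epsilon$. This proves \eqref{eq:opt}.

Finally, if $E$ is basis independent and $D_f\geq E$ for all states, then $E(\rho)\leq\inf_VD_f(\rho^V)=W_f(\rho)$. The case of $W_a$ is the same.
\end{proof}

Near-equality does not require special bases. Fix $n$ and $\epsilon$, and suppose that the marginals have rank $o(N/\log^3N)$ in spaces of dimension $N$. By Lemma~\ref{lem:flat}, Haar-random local reference bases make both inequalities tight to within $n\epsilon$, with probability tending to $1$ as $N\to\infty$. Note also that $C_f$ equals the coherence cost \cite{WinterYang}, so \eqref{eq:mainf} is a statement about asymptotic preparation rates.

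The bound for assistance is much smaller than \eqref{eq:olda}, in which $E_a$ can be as large as the logarithm of the local dimension.

\begin{cor}\label{cor:assist}
Every bipartite state satisfies
\begin{equation*}
C_a(\rho_{AB})\leq C_a(\rho_A)+C_a(\rho_B)+Q_a(\rho_{AB}).
\end{equation*}
Here $Q_a\leq\min\{Q(\rho_A),Q(\rho_B)\}\leq\kappa$, and $Q_a<E_a$ whenever $E_a>0$. For $n$ parties,
\begin{equation}\label{eq:const}
C_a(\rho)\leq\sum_{k=1}^nC_a(\rho_k)+(n-1)\kappa ,
\end{equation}
and no smaller constant is valid in all dimensions.
\end{cor}

\begin{proof}
The bounds by $Q(\rho_A)$ and $Q(\rho_B)$ follow from the concavity of $Q$. Take a decomposition attaining $Q_a$. If it contains an entangled state, then $Q_a<E_a$, because $Q<S$ on mixed states. Otherwise $Q_a=0$.

Inequality \eqref{eq:const} follows from $W\leq(n-1)\kappa$. For sharpness, let party $1$ share a maximally entangled state of Schmidt rank $d$ with each other party. For $k=1$, the argument of $\eta$ in \eqref{eq:Wmarg} is the product of the independent variables $\|g_j\|^2/d$, $j\geq2$, each of mean $1$. Hence $W=(n-1)Q(\mathbb{I}/d)$. Now use \eqref{eq:Qmax} and \eqref{eq:opt}.
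\end{proof}

The IQ measures obey analogous bounds. Averaging \eqref{eq:scrooge} over the marginals on $A$ of a decomposition gives $C^{A|B}_f(\rho)\geq C_f(\rho_A)+Q_f(\rho)$ and $C^{A|B}_a(\rho)\leq C_a(\rho_A)+Q_a(\rho)$.

Next we show that the term in \eqref{eq:mainf} measures entanglement. Let $\omega(\psi)$ be the largest squared overlap of $\psi$ with a product state. The geometric measure of entanglement $E_G$ is the convex roof of $1-\omega$.

\begin{prop}\label{prop:W}
The function $W_f$ has the following properties.

(i) It does not increase on average under local operations and classical communication (LOCC).

(ii) For every split of the parties into nonempty groups $T$ and $\bar T$,
\begin{equation*}
W_f(\rho)\geq W_f(\rho_T)+W_f(\rho_{\bar T})+Q^{T|\bar T}_f(\rho),
\end{equation*}
where the last term is $Q_f$ across this cut.

(iii) For any number of parties and any dimensions, $W_f(\rho)\geq\frac{\log e}{12}E_G(\rho)$. In particular, $W_f(\rho)=0$ exactly when $\rho$ is fully separable.
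\end{prop}

The proof is in Appendix~\ref{app:W}. By \eqref{eq:mainf} and (iii), if the coherence of formation of a state is nearly the sum of the local ones, then its geometric entanglement is small. The constant involved depends neither on the dimensions nor on $n$.

\section{Relative entropy of coherence in one subsystem}

We now turn to \eqref{eq:oldf}. A decomposition $\rho_{AB}=\sum_zp_z\psi_z$ and a POVM $\{M_x\}$ on $A$ define random variables $X,Z$ with joint distribution $p_z\Tr[(M_x\ot\mathbb{I})\psi_z]$. Put
\begin{equation}\label{eq:K}
K^{A|B}(\rho_{AB}):=S(\rho_A)-\max I(X\!:\!Z),
\end{equation}
where the maximum is over both the decomposition and the POVM. This function is basis independent. Every decomposition arises from a measurement on a purifying system $E$ \cite{HJW}, so the maximum is the classical mutual information \cite{Locking} between $A$ and $E$.

The maximum is attained, and by a rank-one POVM. Indeed, for a fixed decomposition some rank-one POVM with at most $d_A^2$ outcomes is optimal \cite{Davies}. For a fixed POVM, minimizing $H(X|Z)$ is a convex roof problem. The optimization can therefore be restricted to a compact set.

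\begin{lem}\label{lem:IQK}
Every bipartite state $\rho$ satisfies
\begin{equation*}
C^{A|B}_f(\rho)\geq C_r(\rho_A)+K^{A|B}(\rho),
\end{equation*}
and equality holds after a suitable isometry on $A$.
\end{lem}

\begin{proof}
Let $X$ be the outcome of the reference-basis measurement on $A$. Then $C_r(\rho_A)=H(X)-S(\rho_A)$, and $C^{A|B}_f(\rho)$ is the minimum of $H(X|Z)$ over decompositions. Hence
\begin{equation*}
C^{A|B}_f(\rho)-C_r(\rho_A)=S(\rho_A)-\max I(X\!:\!Z),
\end{equation*}
with the maximum now over decompositions only. This gives the inequality. If $M_x=\proj{m_x}$ is optimal in \eqref{eq:K}, the isometry $V_A=\sum_x\ket{x}\!\bra{m_x}$ turns this POVM into the reference-basis measurement and gives equality.
\end{proof}

The next lemma is a two-sided form of Lemma 5 of Ref.~\cite{Bu} and its analogue for assistance. The proof is the same.

\begin{lem}\label{lem:chain}
For every bipartite state $\rho$, both $C_f(\rho)-C^{A|B}_f(\rho)$ and $C_a(\rho)-C^{A|B}_a(\rho)$ lie in $[C_f(\rho_B),C_a(\rho_B)]$.
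\end{lem}

\begin{proof}
For $\ket{\psi}=\sum_x\sqrt{q_x}\ket{x}\ket{u_x}$, the chain rule gives $C(\psi)=S(\Delta(\psi_A))+\sum_xq_xC(u_x)$. Averaged over a decomposition of $\rho$, the last term becomes the mean coherence of a decomposition of $\rho_B$, which lies in the stated interval. Now take minima or maxima over decompositions of $\rho$.
\end{proof}

To state the result, recall the quantum discord \cite{Ollivier,Henderson},
\begin{equation*}
\delta_{A\to B}=S(\rho_A)-S(\rho_{AB})+\min\sum_xp_xS(\rho^B_x).
\end{equation*}
The minimum is over rank-one POVMs on $A$, with outcome probabilities $p_x$ and conditional states $\rho^B_x$.

\begin{thm}\label{thm:K}
Every bipartite state satisfies
\begin{equation}\label{eq:newf}
C_f(\rho_{AB})\geq C_r(\rho_A)+C_f(\rho_B)+K^{A|B}(\rho_{AB}),
\end{equation}
and the term $K^{A|B}$ is optimal. Moreover,
\begin{equation}\label{eq:Kdom}
K^{A|B}\geq\max\{E_f,\ \delta_{A\to B}\}.
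\end{equation}
The equality $K^{A|B}=E_f$ holds if and only if some decomposition attaining $E_f$ has pairwise commuting marginals on $A$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:IQK} and \ref{lem:chain} give \eqref{eq:newf}. For optimality, take $V_A$ as in Lemma~\ref{lem:IQK} and $V_B$ with $\epsilon$-flat range, and put $\sigma=\rho^V$. The measure $C^{A|B}_f$ is unchanged by $V_B$, so
\begin{align*}
C_f(\sigma)&\leq C^{A|B}_f(\sigma)+C_a(\sigma_B)\\
&\leq C_r(\sigma_A)+K^{A|B}(\rho)+C_f(\sigma_B)+\epsilon .
\end{align*}
Thus every valid basis-independent term is at most $K^{A|B}(\rho)$.

Now fix a decomposition and a rank-one POVM that are optimal in \eqref{eq:K}. The Holevo bound for the marginals $\psi^A_z$ gives
\begin{equation*}
I(X\!:\!Z)\leq S(\rho_A)-\sum_zp_zS(\psi^A_z)\leq S(\rho_A)-E_f ,
\end{equation*}
so $K^{A|B}\geq E_f$. Some measurement attains the Holevo bound exactly when the states of the ensemble commute \cite{Holevo,Ruskai}. If $K^{A|B}=E_f$, both inequalities above are equalities, so the decomposition attains $E_f$ and its marginals commute. Conversely, given such a decomposition, measuring in a common eigenbasis yields $I(X\!:\!Z)=S(\rho_A)-E_f$.

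For the discord we use the purification argument of Koashi and Winter \cite{Koashi}. Given $X=x$, the state of $BE$ is pure, so $S(\rho^E_x)=S(\rho^B_x)$. Since $Z$ is the outcome of a measurement on $E$, the Holevo bound gives
\begin{align*}
I(X\!:\!Z)&\leq S(\rho_E)-\sum_xp_xS(\rho^E_x)\\
&=S(\rho_{AB})-\sum_xp_xS(\rho^B_x)\leq S(\rho_A)-\delta_{A\to B}.
\end{align*}
This proves \eqref{eq:Kdom}.
\end{proof}

The roles of $A$ and $B$ can be exchanged throughout. On pure states $K^{A|B}=E_f$, so there \eqref{eq:oldf} was already optimal.

On mixed states the gain is unbounded, as the locking state of Ref.~\cite{Locking} shows. Let $\{e^0_j\}$ be the reference basis of $\cH_A=\complex^d$, let $\{e^1_j\}$ be its Fourier basis, and take
\begin{equation*}
\rho_{AB}=\frac1{2d}\sum_{b=0}^1\sum_{j=1}^d\proj{e^b_j}\ot\proj{b,j},
\end{equation*}
where the $\ket{b,j}$ form the reference basis of $B$. This state is separable and has incoherent marginals, so the right side of \eqref{eq:oldf} is zero. For any rank-one outcome $x$ on $A$, the entropic uncertainty relation \cite{Maassen} gives $S(\rho^B_x)\geq1+\frac12\log d$. Hence $K^{A|B}\geq\delta_{A\to B}\geq\frac12\log d$. The displayed decomposition gives $C_f(\rho_{AB})\leq\frac12\log d$. Therefore \eqref{eq:newf} holds with equality, and both sides equal $\frac12\log d$.

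\section{Qubit subsystems}

If a local dimension is fixed, the embeddings in \eqref{eq:opt} are unavailable and one may do better. Here we take $A$ to be a qubit. The concurrence $\con(\rho)$ is the convex roof of $2\sqrt{\det\psi_A}$, and for two qubits it has a closed form \cite{Wootters}. For $|c|\leq1$ put
\begin{equation}\label{eq:ell}
\ell(c)=1-h\Big(\frac{1+c}2\Big)=\log e\sum_{m\geq1}\frac{c^{2m}}{2m(2m-1)}.
\end{equation}

\begin{prop}\label{prop:qubit}
Let $A$ be a qubit and let $B$ be arbitrary. Then
\begin{equation}\label{eq:qubit}
C_f(\rho_{AB})\geq C_f(\rho_A)+C_f(\rho_B)+\ell(\con(\rho_{AB})).
\end{equation}
For each value of the concurrence, a two-qubit pure state attains equality.
\end{prop}

\begin{proof}
A qubit state $\sigma$ with Bloch vector $r$ has $S(\Delta(\sigma))=1-\ell(r_3)$ and, by Ref.~\cite{Yuan},
\begin{equation*}
C_f(\sigma)=1-\ell\Big(\sqrt{1-r_1^2-r_2^2}\Big).
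\end{equation*}
Let $\sigma=\psi_A$ for a pure state $\psi$ of concurrence $c$. Then $c^2=1-|r|^2$, and
\begin{equation*}
S(\Delta(\psi_A))-C_f(\psi_A)=\ell\Big(\sqrt{r_3^2+c^2}\Big)-\ell(r_3)\geq\ell(c),
\end{equation*}
because the series \eqref{eq:ell} has positive coefficients. Average this over a decomposition attaining $C^{A|B}_f(\rho)$. Since $C_f$ is convex, and $\ell$ is convex and increasing on $[0,1]$, we get
\begin{equation*}
C^{A|B}_f(\rho)\geq C_f(\rho_A)+\ell(\con(\rho)).
\end{equation*}
Lemma~\ref{lem:chain} now gives \eqref{eq:qubit}.

For equality, take $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$ and
\begin{equation*}
\ket{\psi_\lambda}=\sqrt\lambda\ket{++}+\sqrt{1-\lambda}\ket{--},
\end{equation*}
which has concurrence $c=2\sqrt{\lambda(1-\lambda)}$. Its four outcome probabilities are $(1\pm c)/4$, each occurring twice, so $C(\psi_\lambda)=2-\ell(c)$. Each marginal has Bloch vector $(2\lambda-1,0,0)$ and coherence of formation $1-\ell(c)$. Hence $D_f(\psi_\lambda)=\ell(c)$.
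\end{proof}

These states disprove the symmetric form of \eqref{eq:oldf}. For $\lambda=9/10$ we obtain
\begin{equation*}
\ket{\psi}=\frac{2\ket{00}+\ket{01}+\ket{10}+2\ket{11}}{\sqrt{10}},
\end{equation*}
with $D_f(\psi)=1-h(1/5)<0.28$ and $E_f(\psi)=h(1/10)>0.46$. Moreover, $\ell(c)=O(1-\lambda)$ as $\lambda\to1$, while $h(\lambda)/(1-\lambda)\to\infty$. Thus no positive multiple of $E_f$ can be added to the right side of \eqref{eq:super}, even for two qubits.

For assistance, a small subsystem needs no correlation term. If $d_A\leq3$, then $C_a(\rho_A)=S(\Delta(\rho_A))$ \cite{Regula}, which is at least $C^{A|B}_a(\rho)$ by concavity. Lemma~\ref{lem:chain} then gives $C_a(\rho_{AB})\leq C_a(\rho_A)+C_a(\rho_B)$.

\section{Conclusion}

We have determined the optimal basis-independent terms in the distribution of coherence of formation and assistance. When the same measure is used globally and locally, they are the two roofs of the Wehrl entropy excess, for every state and any number of parties. When one local coherence of a bipartite state is measured by relative entropy, the optimal term for formation is $K^{A|B}$, which dominates both the entanglement of formation and the discord.

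Optimality here is with respect to terms that are invariant under local isometries, as $E_f$ and $E_a$ are. With the local dimensions fixed, we have obtained a sharp bound for formation only in the qubit case. The corresponding problem in higher fixed dimensions remains open.

\appendix

\section{Existence of flat subspaces}\label{app:flat}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
The function $v\mapsto\sum_x\eta(|v_x|^2)$ is continuously differentiable on $\complex^N$. At a unit vector with $p_x=|v_x|^2$, its gradient along the sphere has components $-2(\log p_x+C(v))v_x$. The squared norm of this gradient is four times the variance of $\log p_x$, so it is at most $4\sum_xp_x\log^2p_x$.

The terms with $p_x\geq N^{-2}$ contribute at most $4\log^2N$ to the sum. Each other term is at most $N^{-1}\max_{0<t\leq1}\sqrt t\log^2t<5/N$. The gradient therefore has norm at most $6\log N$. Geodesic distance is at most $\pi/2$ times Euclidean distance, so $C$ is $L$-Lipschitz on the sphere with $L=10\log N$.

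Let $m$ be the median of $C$ on the sphere. For a fixed unit vector $\phi\in\complex^d$, the vector $V\phi$ is uniformly distributed. L\'evy's lemma (see Ref.~\cite{HLW}) gives
\begin{equation*}
\Pr\big[\,|C(V\phi)-m|>\epsilon/4\,\big]\leq2e^{-c_0N\epsilon^2/L^2}
\end{equation*}
with an absolute constant $c_0>0$. The unit sphere of $\complex^d$ has an $\epsilon/(4L)$-net with at most $(1+8L/\epsilon)^{2d}$ points. If the deviation is at most $\epsilon/4$ on the net, it is at most $\epsilon/2$ everywhere, and the range of $V$ is $\epsilon$-flat. A union bound completes the proof.
\end{proof}

\section{Properties of $W_f$}\label{app:W}

\begin{lem}\label{lem:purity}
Every state $\sigma$ satisfies $Q(\sigma)\geq\frac{\log e}4(1-\Tr\sigma^2)$.
\end{lem}

\begin{proof}
For $t\geq0$,
\begin{equation*}
t\ln t=\int_0^\infty\big[e^{-st}-1+t(1-e^{-s})\big]\frac{ds}{s^2},
\end{equation*}
since both sides vanish at $t=0,1$ and have second derivative $1/t$. The integrand has the sign of $t\ln t$, so we may take expectations under the integral. Substitute $t=\xi$ and $t=\braket{g|\sigma|g}$, both of mean $1$, and subtract. With $\lambda_i$ the eigenvalues of $\sigma$, this gives a representation known from Ref.~\cite{JM}:
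\begin{equation*}
\frac{Q(\sigma)}{\log e}=\int_0^\infty\Big[\frac1{1+s}-\prod_i\frac1{1+s\lambda_i}\Big]\frac{ds}{s^2}.
\end{equation*}
Put $e_2=\frac12(1-\Tr\sigma^2)$. We have $\prod_i(1+s\lambda_i)\geq1+s+e_2s^2$ and $1+s+e_2s^2\leq(1+s)^2$. The bracket is therefore at least $e_2s^2/(1+s)^3$, and the integral is at least $e_2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
(i) Suppose that party $k$ applies Kraus operators that turn $\psi$ into pure states $\psi^{(j)}$ with probabilities $q_j$. Then $\sum_jq_j\psi^{(j)}_{\bar k}=\psi_{\bar k}$. By \eqref{eq:Wmarg}, $W$ is a concave function of this marginal, so $\sum_jq_jW(\psi^{(j)})\leq W(\psi)$.

For a mixed state we follow Vidal \cite{Vidal}. Apply this inequality to each member of a decomposition attaining $W_f$. The resulting pure states decompose the output states of the local instrument, so $W_f$ does not increase on average. An LOCC protocol is a sequence of such instruments, and forgetting outcomes cannot increase the convex function $W_f$.

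(ii) For $\sigma=\rho^V$ we have
\begin{align*}
D_f(\sigma)={}&D_f(\sigma_T)+D_f(\sigma_{\bar T})\\
&+\big[C_f(\sigma)-C_f(\sigma_T)-C_f(\sigma_{\bar T})\big].
\end{align*}
By \eqref{eq:mainf} and basis independence, the three terms on the right are at least $W_f(\rho_T)$, $W_f(\rho_{\bar T})$ and $Q^{T|\bar T}_f(\rho)$. Take the infimum over $V$ and use \eqref{eq:opt}.

(iii) For one party $W_f=0$, and $Q\geq0$ by Lemma~\ref{lem:purity}. Induction with (ii) then gives $W_f\geq0$. Applying (ii) to a pure state yields $W(\psi)\geq Q(\psi_T)$ for every subset $T$, the empty and full subsets being trivial. Averaging over $T$ and using Lemma~\ref{lem:purity}, we find
\begin{equation*}
W(\psi)\geq\frac{\log e}4\,(1-P),\qquad P:=2^{-n}\sum_T\Tr\psi_T^2 .
\end{equation*}
The number $P$ is the acceptance probability of the product test \cite{Harrow}. Soleimanifar and Wright \cite{Soleimanifar} proved that $P\leq\frac23+\frac13\omega(\psi)^2$ for all $n$ and all dimensions. Hence $W(\psi)\geq\frac{\log e}{12}(1-\omega(\psi))$, and we take convex roofs.

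If $W_f(\rho)=0$, an optimal decomposition thus consists of product states. The converse holds because $W$ vanishes on product states.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Baumgratz} T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. \textbf{113}, 140401 (2014).
\bibitem{Review} A. Streltsov, G. Adesso, and M. B. Plenio, Rev. Mod. Phys. \textbf{89}, 041003 (2017).
\bibitem{WinterYang} A. Winter and D. Yang, Phys. Rev. Lett. \textbf{116}, 120404 (2016).
\bibitem{Chitambar} E. Chitambar, A. Streltsov, S. Rana, M. N. Bera, G. Adesso, and M. Lewenstein, Phys. Rev. Lett. \textbf{116}, 070402 (2016).
\bibitem{Bu} K. Bu, L. Li, S.-M. Fei, and J. Wu, \emph{Distribution of coherence in bipartite systems based on incoherent-quantum coherence measures}, arXiv:1712.09167.
\bibitem{Liu} C. L. Liu, Q.-M. Ding, and D. M. Tong, \emph{Superadditivity of convex roof coherence measures}, arXiv:1809.05475.
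\bibitem{Ren} H. Ren and L. Chen, \emph{Superadditivity of convex roof coherence measures in multipartite system}, arXiv:2505.13095.
\bibitem{JRW} R. Jozsa, D. Robb, and W. K. Wootters, Phys. Rev. A \textbf{49}, 668 (1994).
\bibitem{ChengHall} S. Cheng and M. J. W. Hall, Phys. Rev. A \textbf{92}, 042101 (2015).
\bibitem{Sugita} A. Sugita, J. Phys. A \textbf{36}, 9081 (2003).
\bibitem{Mintert} F. Mintert and K. \.Zyczkowski, Phys. Rev. A \textbf{69}, 022317 (2004).
\bibitem{Xu} C. Xu, Y. Yu, and P. Zhang, \emph{Wehrl entropy and entanglement complexity of quantum spin systems}, arXiv:2312.00611.
\bibitem{Tan1} K. C. Tan, H. Kwon, C.-Y. Park, and H. Jeong, Phys. Rev. A \textbf{94}, 022329 (2016).
\bibitem{Tan2} K. C. Tan and H. Jeong, Phys. Rev. Lett. \textbf{121}, 220401 (2018).
\bibitem{HLW} P. Hayden, D. W. Leung, and A. Winter, Commun. Math. Phys. \textbf{265}, 95 (2006).
\bibitem{ASW} G. Aubrun, S. Szarek, and E. Werner, Commun. Math. Phys. \textbf{305}, 85 (2011).
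\bibitem{HJW} L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).
\bibitem{Locking} D. P. DiVincenzo, M. Horodecki, D. W. Leung, J. A. Smolin, and B. M. Terhal, Phys. Rev. Lett. \textbf{92}, 067902 (2004).
\bibitem{Davies} E. B. Davies, IEEE Trans. Inf. Theory \textbf{24}, 596 (1978).
\bibitem{Ollivier} H. Ollivier and W. H. Zurek, Phys. Rev. Lett. \textbf{88}, 017901 (2001).
\bibitem{Henderson} L. Henderson and V. Vedral, J. Phys. A \textbf{34}, 6899 (2001).
\bibitem{Holevo} A. S. Holevo, Probl. Inf. Transm. \textbf{9}, 177 (1973).
\bibitem{Ruskai} M. B. Ruskai, J. Math. Phys. \textbf{43}, 4358 (2002).
\bibitem{Koashi} M. Koashi and A. Winter, Phys. Rev. A \textbf{69}, 022309 (2004).
\bibitem{Maassen} H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. \textbf{60}, 1103 (1988).
\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{Yuan} X. Yuan, H. Zhou, Z. Cao, and X. Ma, Phys. Rev. A \textbf{92}, 022124 (2015).
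\bibitem{Regula} B. Regula, L. Lami, and A. Streltsov, Phys. Rev. A \textbf{98}, 052329 (2018).
\bibitem{JM} R. Jozsa and G. Mitchison, J. Math. Phys. \textbf{56}, 062201 (2015).
\bibitem{Vidal} G. Vidal, J. Mod. Opt. \textbf{47}, 355 (2000).
\bibitem{Harrow} A. W. Harrow and A. Montanaro, J. ACM \textbf{60}, 3 (2013).
\bibitem{Soleimanifar} M. Soleimanifar and J. Wright, \emph{Testing matrix product states}, in Proc. ACM-SIAM Symposium on Discrete Algorithms (2022).
\end{thebibliography}

\end{document}
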